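\documentclass[envcountsame, envcountsect]{llncs}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Cycles of Pairing-Friendly Elliptic Curves from Polynomial Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We attach a rational number to each polynomial family of prime-order
pairing-friendly elliptic curves, and we prove that these numbers sum to zero
along any infinite family of cycles. We deduce that a finite set of families of
the standard kinds, with any embedding degrees, produces only finitely many
cycles other than the known MNT cycles. No bound on the length of the cycles is
assumed. For the MNT, Freeman, and Barreto--Naehrig families we show that there
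are no other cycles at all, which settles an open problem of Chiesa, Chua, and
Weidner \cite{ccw}. Finally, we show that the obstruction disappears for abelian
varieties with cofactors, by exhibiting a new polynomial family of $2$-cycles
with embedding degrees $3$ and $10$.
\end{abstract}

\section{Introduction}
\label{s:intro}

A cycle of elliptic curves is a list of curves over prime fields in which the
number of points on each curve is the size of the next field, and the number of
points on the last curve is the size of the first field. Cycles were studied by
Silverman and Stange \cite{ss}. They became important in cryptography when
Ben-Sasson, Chiesa, Tromer, and Virza \cite{bctv} used them to compose
pairing-based proofs recursively. For this application every curve in the cycle
must have small embedding degree.

Only one infinite family of such cycles is known. It comes from the curves of
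Miyaji, Nakabayashi, and Takano (MNT) \cite{mnt}: if $y^2+1$ and $y^2+y+1$ are
both large primes, then they support a $2$-cycle with embedding degrees $6$ and
$4$ \cite{kt}. These degrees are too small for efficient use at current security
levels. Since prime-order pairing-friendly curves of cryptographic size are
obtained from polynomial families, it is natural to try to assemble a better
cycle, perhaps a long one, from several families. Besides the MNT families, the
candidates at present are Freeman's family with embedding degree $10$
\cite{free} and the Barreto--Naehrig (BN) family with embedding degree $12$
\cite{bn}.

Several obstructions are known. Chiesa, Chua, and Weidner \cite{ccw} classified
the cycles of MNT curves, excluded cycles made only of Freeman curves or only of
BN curves, and excluded $2$-cycles with embedding degrees $(5,10)$, $(8,8)$, and
$(12,12)$. They asked whether there are cycles with equal embedding degrees,
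cycles with embedding degrees greater than $6$, or cycles that combine MNT,
Freeman, and BN curves \cite[\S 1.2, Problems 1, 2, and 5]{ccw}.
Bell\'es-Mu\~noz, Jim\'enez Urroz, and Silva \cite{bjs} showed that the known
families give no further families of $2$-cycles. Novotn\'y \cite{nov} proved
that no pairing-friendly $2$-cycle contains an MNT curve of embedding degree
$3$, and obtained results on $2$-cycles and $2$-chains from the known families
for fields of practical size. These results leave open the possibility of long
mixed cycles, and of long cycles from families that have yet to be discovered.

This paper treats cycles of arbitrary length drawn from families of arbitrary
embedding degree. In Section \ref{s:framework} we define the {\it charge} of a
family, and we use the residue theorem to show that the total charge of an
infinite family of cycles is zero. We also bound the length of a cycle with
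distinct large primes in terms of the number of families used.

The main theorem is in Section \ref{s:main}. It says that in any finite set of
{\it standard} families, every cycle containing a sufficiently large prime is an
MNT cycle. The standard families include all the known ones, all those whose CM
polynomial is square-free and gives infinitely many integer solutions, and all
complete families whose trace has the largest possible degree. For such families
this answers the first two questions of Chiesa, Chua, and Weidner in the
negative, up to finitely many exceptions. We prove nothing about curves that lie
in no family.

In Section \ref{s:known} we answer their question on MNT, Freeman, and BN curves
completely, with no restriction on length or size. In Section \ref{s:higher} we
give a new polynomial family of $2$-cycles of abelian varieties, which shows
that our results depend on the Hasse bound in an essential way. Section
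\ref{s:conclusion} describes the cases that remain open.

\section{A Framework for Studying Cycles}
\label{s:framework}

This section reduces the study of cycles to a numerical condition on the
families involved. The condition is Theorem \ref{t:charge}, and the reduction is
Proposition \ref{p:reduce}. We write $\Phi_k$ for the $k$th cyclotomic
polynomial, $\varphi$ for Euler's function, and $\mu$ for the M\"obius function.

\begin{definition}
A {\it cycle} of length $m$ is a list of elliptic curves
$E_1/\F_{p_1},\ldots,E_m/\F_{p_m}$, with each $p_i$ prime, such that
$\#E_i(\F_{p_i}) = p_{i+1}$ for all $i$ modulo $m$. It is {\it simple} if the
$p_i$ are distinct. The {\it embedding degree} of $E_i$ is the multiplicative
order of $p_i$ modulo $p_{i+1}$.
\end{definition}

We say that $E_{i+1}$ {\it follows} $E_i$. When counting cycles we identify two
that have the same list of primes. Every curve in a cycle lies on a simple cycle
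formed from some of the same curves, so simple cycles are the essential case.

\begin{definition}
\label{d:family}
A {\it family with embedding degree $k$} is a triple $F = (t,n,q)$ of
polynomials in $\Q[x]$ such that
\begin{enumerate}
\item $q$ has positive leading coefficient and $\deg q \geq 2 \deg t \geq 2$,
\item $n = q + 1 - t$, and
\item $n$ divides $\Phi_k(t-1)$.
\end{enumerate}
Its {\it CM polynomial} is $f = 4q - t^2$. A curve $E/\F_p$ {\it belongs to} $F$
if $p$ and $\#E(\F_p)$ are primes, equal to $q(x_0)$ and $n(x_0)$ for some
integer $x_0$.
\end{definition}

This is the notion of prime-order family used in \cite{free} and \cite{fst},
without the requirements of irreducibility and of a solvable CM equation. The
inequality $\deg q \geq 2\deg t$ is forced by the Hasse bound. A curve in $F$
has embedding degree exactly $k$ once $n(x_0)$ is larger than $k$ and the
denominators of $\Phi_k(t-1)/n$. Since $\deg n > \deg t$, we always have
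$k \geq 3$.

Let $\theta$ run over the roots of $n$, with multiplicity. The polynomial
$\prod_\theta (T - t(\theta) + 1)$ has rational coefficients, and its roots are
primitive $k$th roots of unity, so it is a power of $\Phi_k(T)$. Hence
$\varphi(k)$ divides $\deg n$ (cf.\ \cite[\S 5]{free}), and
\begin{equation}
\label{eq:mean}
\frac{1}{\deg n} \sum_\theta \bigl(t(\theta) - 1\bigr) = \frac{\mu(k)}{\varphi(k)}.
\end{equation}
Our invariant compares this average with the behavior of the family at infinity.

\begin{definition}
For a family $F = (t,n,q)$ with embedding degree $k$, let
$$c(F) = \lim_{x \to \infty} \frac{t(x)^2}{q(x)}, \qquad
\chi(F) = \frac{\mu(k)}{\varphi(k)} - \frac{c(F)}{4}.$$
We call $\chi(F)$ the {\it charge} of $F$.
\end{definition}

The five known families, and their charges, are as follows.
$$\begin{array}{|c|c|c|c|c|c|}
\hline
 & k & q & n & c & \chi \\
\hline
M_3 & 3 & 12x^2-1 & 12x^2-6x+1 & 3 & -5/4 \\
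M_4 & 4 & x^2+x+1 & x^2+1 & 1 & -1/4 \\
M_6 & 6 & 4x^2+1 & 4x^2+2x+1 & 1 & 1/4 \\
\mbox{Freeman} & 10 & 25x^4+25x^3+25x^2+10x+3 & q - (10x^2+5x+2) & 4 & -3/4 \\
\mbox{BN} & 12 & 36x^4+36x^3+24x^2+6x+1 & q - 6x^2 & 1 & -1/4 \\
\hline
\end{array}$$
The second parameterization of $M_4$ that appears in \cite{mnt} is obtained by
substituting $-1-x$ for $x$. We call the curves in $M_3$, $M_4$, and $M_6$
{\it MNT curves}. An {\it MNT pair} is a $2$-cycle whose primes are $y^2+1$ and
$y^2+y+1$ for an even integer $y$. The two charges in an MNT pair cancel, and
the next theorem shows that this had to happen.

\begin{theorem}
\label{t:charge}
Let $F_i = (t_i,n_i,q_i)$ be a family with embedding degree $k_i$, for $i$
modulo $m$. If the system of equations
\begin{equation}
\label{eq:system}
n_i(x_i) = q_{i+1}(x_{i+1}) \qquad (i = 1,\ldots,m)
\end{equation}
has infinitely many solutions in $\C^m$, then
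$\chi(F_1) + \cdots + \chi(F_m) = 0$.
\end{theorem}

\begin{proof}
The solution set contains an irreducible curve. Let $C$ be its smooth projective
model, and regard the $x_i$ as meromorphic functions on $C$. At least one $x_i$
is nonconstant, so by (\ref{eq:system}) all of them are. Put
$$Q_i = q_i(x_i), \qquad X_i = Q_i - Q_{i+1} = t_i(x_i) - 1.$$
Then $\sum_i X_i = 0$. Since $n_i$ and $q_i$ have the same leading term, all the
$Q_i$ have the same polar divisor $\sum_P e_P P$, of some degree $N > 0$. The
$X_i$ have no poles outside this divisor. At each pole $P$ we have
$Q_i/Q_1 \to 1$ and $X_i^2/Q_1 \to c(F_i)$. We will compute the residues of the
differential
\begin{equation}
\Omega = \sum_{i=1}^m X_i \, \frac{dQ_{i+1}}{Q_{i+1}}.
\end{equation}

Away from the points $P$, the $i$th term has poles only at the zeros of
$Q_{i+1} = n_i(x_i)$. Its residue at such a zero is the order of the zero times
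the value of $X_i$. The function $x_i$ takes each root of $n_i$ as a value
$\deg x_i$ times, counting multiplicity, and $\deg x_i \cdot \deg n_i = N$. By
(\ref{eq:mean}), the residues of $\Omega$ away from the points $P$ therefore add
up to
\begin{equation}
\label{eq:finite}
N \sum_{i=1}^m \frac{\mu(k_i)}{\varphi(k_i)}.
\end{equation}

Now fix a pole $P$, write $e = e_P$, and choose a local coordinate $z$ with
$Q_1 = z^{-e}$. Then
$$X_i = a_i z^{-e/2} + (\mbox{higher powers of } z), \qquad a_i^2 = c(F_i),$$
where every $a_i$ is zero if $e$ is odd. Let $S_i = X_1 + \cdots + X_i$ and
$s_i = a_1 + \cdots + a_i$, so that $Q_{i+1} = Q_1 - S_i$ and $s_m = 0$. Because
$\sum_i X_i = 0$, we may subtract $\sum_i X_i \, dQ_1/Q_1$ from $\Omega$ without
changing it. This gives
$$\Omega = \sum_{i=1}^m X_i \, d\log(1 - z^e S_i).$$
We have $\log(1 - z^eS_i) = -s_i z^{e/2} + (\mbox{higher powers of } z)$, and
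$2\sum_i a_is_i = s_m^2 + \sum_i a_i^2$. Hence
\begin{equation}
\label{eq:infinite}
\Res_P \Omega = -\frac{e}{2} \sum_{i=1}^m a_i s_i
= -\frac{e}{4} \sum_{i=1}^m c(F_i).
\end{equation}
Summing (\ref{eq:infinite}) over $P$ and adding (\ref{eq:finite}), we find that
the residues of $\Omega$ have sum $N \sum_i \chi(F_i)$. By the residue theorem
this sum is zero.
\qed
\end{proof}

Theorem \ref{t:charge} concerns cycles of one fixed length. To treat all lengths
at once, we show that a simple cycle through a large prime cannot be long. The
values of a polynomial of degree at least $4$ are too widely spaced for a cycle
to use many of them, so the issue is to control the MNT curves. We use two known
facts. The first is the MNT classification.

\begin{theorem}[\cite{mnt}]
\label{t:mnt}
For all sufficiently large primes $p$, every elliptic curve over $\F_p$ with
prime order and embedding degree $k \in \{3,4,6\}$ belongs to $M_k$.
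\end{theorem}

The second comes from the analysis of MNT cycles in \cite{ccw}, and we include
its short proof.

\begin{lemma}
\label{l:runs}
In any cycle, the following hold.
\begin{enumerate}
\item A curve in $M_3$ does not follow an MNT curve.
\item Two consecutive curves are not both in $M_4$ or both in $M_6$.
\item If a curve in $M_6$ is followed by a curve of odd order in $M_4$, then the
two curves form an MNT pair.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $12x^2-1$ is $3$ modulo $4$ and $2$ modulo $3$. An order in $M_4$ is
never $3$ modulo $4$, and an order in $M_3$ or $M_6$ is never $2$ modulo $3$.
This proves (1). The equation $y^2+1 = z^2+z+1$ forces $y = 0$, which proves
(2). In (3) the three primes involved are $y^2+1$, then $y^2+y+1 = z^2+z+1$, and
then $z^2+1$, with $y$ and $z$ even. The middle equation gives $z = y$ or
$z = -1-y$, and parity excludes the latter.
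\qed
\end{proof}

Given a finite set $\cF$ of families, let $\cF^*$ be the set obtained by
replacing each family of embedding degree $k \in \{3,4,6\}$ by $M_k$. By Theorem
\ref{t:mnt}, a curve from $\cF$ over a sufficiently large field belongs to a
family in $\cF^*$. Every family in $\cF^*$ other than the $M_k$ has
$\deg q \geq \varphi(k) \geq 4$.

\begin{proposition}
\label{p:reduce}
Let $\cF$ be a finite set of families. Suppose that curves from $\cF$ form
infinitely many simple cycles that are not MNT pairs. Then there are
$F_1,\ldots,F_m \in \cF^*$ and an infinite sequence of such cycles, all of
length $m$, in which the $i$th curve belongs to $F_i$ and the smallest prime
tends to infinity. For these families, $\sum_i \chi(F_i) = 0$.
\end{proposition}

\begin{proof}
Let $s$ be the number of families in $\cF^*$ other than the $M_k$, and let
$L = 8s+3$. For each of these $s$ families, $\sqrt{q(x)}$ is eventually
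monotonic as $x \to \infty$ and as $x \to -\infty$, and the gaps between its
values at consecutive integers tend to infinity. So if $p$ is large, at most two
integers $x$ satisfy $|\sqrt{q(x)} - \sqrt{p}| \leq L$.

Suppose that a simple cycle of length greater than $L$ contains a large prime
$p$, and consider $L+1$ consecutive curves beginning with the one over $\F_p$.
The Hasse bound says that $|\sqrt{p_{i+1}} - \sqrt{p_i}| \leq 1$. The fields of
our $L+1$ curves are distinct, so at most $2s$ of these curves are not MNT
curves. The rest fall into at most $2s+1$ runs of consecutive MNT curves. Since
the cycle is simple and longer than $2$, Lemma \ref{l:runs} shows that within a
run a curve in $M_3$ can only come first, a curve in $M_6$ can only come last,
and two curves in $M_4$ are never adjacent. Each run thus has at most three
curves. This gives $L + 1 \leq 2s + 3(2s+1) = L$, a contradiction.

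All but finitely many of the simple cycles therefore have length at most $L$.
Infinitely many of them must then have the same length and use the same families
in the same order. By the Hasse bound their smallest primes tend to infinity.
Their parameters give infinitely many solutions of (\ref{eq:system}), so Theorem
\ref{t:charge} applies.
\qed
\end{proof}

For many embedding degrees this is already enough, with no hypothesis on the CM
polynomial.

\begin{corollary}
\label{c:negative}
Let $\cF$ be a finite set of families, each of which satisfies either
$\mu(k) = -1$, or $\mu(k) = 0$ and $\deg q = 2\deg t$. Then only finitely many
primes lie on cycles of curves from $\cF$.
\end{corollary}

\begin{proof}
No family in $\cF$ has $k = 6$, so only finitely many MNT pairs occur. Every
family in $\cF^*$ has negative charge, so by Proposition \ref{p:reduce} there
are only finitely many other simple cycles.
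\qed
\end{proof}

The corollary applies to all families of prime embedding degree. When
$\deg q = 2\deg t$, it also applies to every embedding degree divisible by $4$
or $9$, such as $k = 8$, $12$, $16$, $18$, $20$, and $24$.

\section{Cycles from Standard Families}
\label{s:main}

To allow all embedding degrees, and to allow mixing with MNT curves, we need to
know more about the constant $c(F)$. This information comes from the shape of
the CM polynomial. Following \cite{fst}, we call a family {\it complete with
discriminant $D$} if $f = Dy^2$, where $y \in \Q[x]$ is nonzero and $D$ is a
positive square-free integer.

\begin{definition}
\label{d:standard}
A family is {\it standard} if at least one of the following holds:
\begin{enumerate}
\item $k \in \{3,4,6\}$;
\item $\deg f < \deg q$;
\item the family is complete and $\deg q = 2\deg t$.
\end{enumerate}
\end{definition}

The MNT families satisfy (1), Freeman's family satisfies (2), and the BN family
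satisfies (3).

\begin{remark}
\label{r:shapes}
To construct curves from a family, one asks that some equation $Dv^2 = f(x)$
have infinitely many integer solutions. By Siegel's theorem this requires
$f = gh^2$ with $g$ square-free of degree at most $2$. Suppose that
$\varphi(k) \geq 4$. If $f$ itself is square-free then the leading terms of $4q$
and $t^2$ must cancel, as Freeman observed \cite[\S 5]{free}, and (2) holds. If
$g$ is linear then (2) holds because $\deg q$ is even. Only two shapes are
therefore not standard: complete families with $\deg q > 2\deg t$, and families
with $\deg g = 2$, $\deg h > 0$, and $\deg f = \deg q$. We know of no example of
either shape that yields curves of prime order with $\varphi(k) \geq 4$.
\end{remark}

Our aim is the following theorem.

\begin{theorem}
\label{t:main}
Let $\cF$ be a finite set of standard families. Then all but finitely many
simple cycles of curves from $\cF$ are MNT pairs. Moreover, there is a constant
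$B$ with the following property. If a cycle of curves from $\cF$, of any length,
contains a prime greater than $B$, then all of its primes lie in
$\{y^2+1,\ y^2+y+1,\ y^2-y+1\}$ for a single even integer $y$, and its embedding
degrees alternate between $6$ and $4$.
\end{theorem}

The proof uses three lemmas. The first shows that a standard family with
$\varphi(k) \geq 4$ cannot have positive charge. The second shows that the
positive charge of $M_6$ is outweighed by the curve that follows it, unless the
two form an MNT pair. The third disposes of the families of charge zero.

\begin{lemma}
\label{l:c}
Let $F$ be a standard family with $\varphi(k) \geq 4$ that contains curves over
infinitely many fields. Then either $c(F) = 4$, or $F$ is complete with
discriminant $3$ and $c(F) \in \{1,3\}$. In the first case
$\chi(F) \leq -3/4$. In the second case $\chi(F) \leq 0$, with equality only if
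$k = 10$ and $c(F) = 1$.
\end{lemma}

\begin{proof}
If $\deg f < \deg q$ then $c(F) = 4$. Otherwise $f = Dy^2$ and $c(F) \neq 0$.
Let $\pi = (t + y\sqrt{-D})/2$, and let $\bar\pi$ be the polynomial with complex
conjugate coefficients. Then
$$t = \pi + \bar\pi, \qquad q = \pi\bar\pi, \qquad n = (\pi-1)(\bar\pi-1).$$
Write $\pi - 1 = \lambda \prod_{i=1}^d (x - \theta_i)$. Each $\theta_i$ is a
root of $n$, so $\zeta_i = \bar\pi(\theta_i) = t(\theta_i) - 1$ is a primitive
$k$th root of unity. Consider the nonzero number
$$R = \prod_{i=1}^d (\zeta_i - 1)
= \bar\lambda^d \prod_{i,j} (\theta_i - \bar\theta_j).$$
The first expression gives $R/\bar R = \prod_i (-\zeta_i)$. Complex conjugation
changes the double product at most by a sign, so the second expression gives
$R/\bar R = \pm(\bar\lambda/\lambda)^d$. Thus $u = \bar\lambda/\lambda$ is a
root of unity in $\Q(\sqrt{-D})$, and
$$c(F) = \frac{(\lambda + \bar\lambda)^2}{\lambda\bar\lambda} = 2 + u + u^{-1}.$$

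We cannot have $u = -1$, since $c(F) \neq 0$. If $u$ has order $4$ then $D = 1$.
But a curve of odd order over a field of odd order $p$ has odd trace, so
$4p - t^2 \equiv 3 \pmod 4$ is not a square. Hence either $u = 1$ and
$c(F) = 4$, or $u$ has order $3$ or $6$, in which case $D = 3$ and
$c(F) \in \{1,3\}$. The bounds on $\chi(F)$ follow because
$\mu(k)/\varphi(k) \leq 1/4$, with equality only for $k = 10$.
\qed
\end{proof}

In the next two lemmas $\omega$ is a primitive cube root of unity. If a curve
over $\F_p$ with trace $t$ belongs to a complete family with discriminant $3$,
then there is an element of $\Z[\omega]$ with norm $p$ and trace $t$. Recall
that an element of $\Z[\omega]$ of prime norm is determined by its norm up to
units and conjugation.

\begin{lemma}
\label{l:afterM6}
Let $F$ be a complete family with discriminant $3$. Then $F$ contains a curve
over $\F_p$ for only finitely many primes $p$ of the form $y^2+y+1$ with
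$y \in \Z$.
\end{lemma}

\begin{proof}
Since $p$ is the norm of $y - \omega$, the trace $t$ of such a curve is one of
$\pm(2y+1)$, $\pm(y-1)$, $\pm(y+2)$. After replacing $y$ by $-1-y$ if necessary,
we may assume that $t$ is $2y+1$, $y-1$, or $y+2$. If $p'$ is the order of the
curve, then the pair $(p',\, t-1)$ is accordingly
$$(y^2-y+1,\ 2y), \qquad (y^2+3,\ y-2), \qquad \mbox{or} \qquad (y^2,\ y+1).$$
In the third case $p'$ is not prime. In the first two cases, regard $p'$ and
$t-1$ as polynomials in $y$. At a complex root of $p'$, the absolute value of
$t-1$ is $2$ or $\sqrt{7}$, so $p'$ and $\Phi_k(t-1)$ have nonzero resultant.
For a curve of embedding degree $k$ the prime $p'$ divides $\Phi_k(t-1)$, and
hence divides this resultant. This bounds $y$.
\qed
\end{proof}

The proof of the third lemma adapts two ideas from \cite{ccw}: a cycle with a
single discriminant is short, and a $2$-cycle with $\varphi(k) = 4$ gives rise
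to an integer quotient of bounded size.

\begin{lemma}
\label{l:zero}
Let $F_1,\ldots,F_m$ be complete families with discriminant $3$, embedding
degree $10$, and $c(F_i) = 1$. Then there are only finitely many simple cycles
of length $m$ whose $i$th curve belongs to $F_i$ for every $i$.
\end{lemma}

\begin{proof}
Suppose that there are infinitely many. Let $p_i$ and $t_i$ be the primes and
traces in one of them. All estimates below are taken as $p_1 \to \infty$, so
$p_i/p_1 \to 1$ and $t_i^2/p_1 \to 1$.

Choose $\alpha_1 \in \Z[\omega]$ of norm $p_1$. Given $\alpha_i$ of norm $p_i$,
there is a unit $\varepsilon_i$ with $t_i = \Tr(\alpha_i\bar\varepsilon_i)$, and
then $\alpha_{i+1} = \alpha_i - \varepsilon_i$ has norm
$p_i + 1 - t_i = p_{i+1}$. This defines $\alpha_1,\ldots,\alpha_{m+1}$, all
prime to $6$. The six units of $\Z[\omega]$ represent the six invertible classes
modulo $2\sqrt{-3}$, so we can write $\alpha_i = \gamma_i + \eta_i$ with
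$\eta_i$ a unit and $\gamma_i \in 2\sqrt{-3}\,\Z[\omega]$. Since
$|\gamma_{i+1} - \gamma_i| \leq 3 < 2\sqrt{3}$, all the $\gamma_i$ have a common
value $\gamma$. The $\alpha_i$ therefore describe a walk along the sides of the
regular hexagon with center $\gamma$ and side $1$.

We have $t_i = \Tr(\gamma\bar\varepsilon_i) + O(1)$ and $|\gamma|^2/p_1 \to 1$.
Hence $\Tr(\gamma\bar\varepsilon_i)^2/|\gamma|^2 \to 1$ for every $i$. On the
other hand,
$$\Tr(\gamma)^2 + \Tr(\gamma\omega)^2 + \Tr(\gamma\omega^2)^2 = 6|\gamma|^2.$$
So for large $p_1$ the walk cannot use all three of the directions $\pm 1$,
$\pm\omega$, $\pm\omega^2$. Deleting two opposite sides of a hexagon leaves two
paths with three vertices each. Since $\alpha_1,\ldots,\alpha_m$ are distinct,
we get $m \leq 3$. Furthermore $\sum_i (t_i - 1) = 0$ and
$t_i = (\pm 1 + o(1))\sqrt{p_1}$, so $m$ is even. Thus $m = 2$.

Put $X = p_1 - p_2$, $S = p_1 + p_2$, and
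$$G = X^4 - (X^2+1)S + p_1^2 + p_2^2 + 1.$$
Then $G \equiv \Phi_{10}(p_1) \equiv 0 \pmod{p_2}$ and
$G \equiv \Phi_{10}(p_2) \equiv 0 \pmod{p_1}$, so $G/(p_1p_2)$ is an integer.
Since $X^2/p_1 \to 1$, this integer tends to $1 - 2 + 2 = 1$. For large $p_1$ we
therefore have
$$0 = 4(G - p_1p_2) = (S - 2X^2 - 2)^2 - 5X^2.$$
This is impossible because $X$ is a nonzero integer.
\qed
\end{proof}

\begin{proof}[of Theorem \ref{t:main}]
Suppose that infinitely many simple cycles are not MNT pairs, and let
$F_1,\ldots,F_m \in \cF^*$ be given by Proposition \ref{p:reduce}. Their charges
sum to zero. By Lemma \ref{l:c} and the table in Section \ref{s:framework},
every $F_i$ other than $M_6$ has $\chi(F_i) \leq 0$.

Suppose that $F_i = M_6$. By Lemma \ref{l:runs} the family $F_{i+1}$ is not one
of the $M_k$, and by Lemma \ref{l:afterM6} it is not complete with discriminant
$3$. Lemma \ref{l:c} then gives $c(F_{i+1}) = 4$ and
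$$\chi(F_i) + \chi(F_{i+1}) \leq \frac14 - \frac34 < 0.$$
The pairs of indices $\{i,i+1\}$ that arise in this way are disjoint, so the
total charge would be negative. Hence $M_6$ does not occur, and every $F_i$ has
charge zero. By Lemma \ref{l:c}, every $F_i$ is complete with discriminant $3$,
embedding degree $10$, and $c(F_i) = 1$. This contradicts Lemma \ref{l:zero},
and the first assertion follows.

For the second assertion, let $B_0$ be a large number exceeding every prime on
the finitely many exceptional simple cycles. In any cycle, a curve over a field
of size greater than $B_0$ is then part of an MNT pair. For even $y$, the prime
$y^2+1$ occurs only in the pairs with parameter $\pm y$, and the prime
$y^2+y+1$ occurs only in the pair with parameter $y$. Take
$B = (\sqrt{B_0}+2)^2$. A prime greater than $B$ on a cycle lies in a set
$\{y^2+1,\ y^2 \pm y+1\}$ whose three elements all exceed $B_0$. The cycle can
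never leave this set, and its curves belong alternately to $M_6$ and $M_4$.
\qed
\end{proof}

\section{Cycles from the Known Families}
\label{s:known}

Theorem \ref{t:main} applies to the five known families, but it allows finitely
many exceptions. We now show that there are none, which solves Problem 5 of
\cite[\S 1.2]{ccw}. The argument is elementary. If $p$ is the order of a curve
in $M_4$ then $p-1$ is a square, and if $p$ is the order of a curve in $M_6$
then $4p-3$ is a square. For the field sizes in the two quartic families, we
rule out each of these conditions either by a congruence or by trapping the
number between consecutive squares.

\begin{theorem}
\label{t:known}
Suppose that every curve in a cycle is an MNT, Freeman, or BN curve. Then the
cycle contains no Freeman curve, no BN curve, and no curve in $M_3$.
\end{theorem}

\begin{proof}
Suppose first that the cycle contains a Freeman curve, with parameter $x$ and
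field size $p$. Then $p \equiv 3 \pmod 5$, so $p$ is odd. This forces $x$ to be
even, and hence $p \equiv 3 \pmod 4$. Also $x \neq 0$, since $n(0) = 1$. The
prime $p$ is the order of the preceding curve. That curve is not a Freeman
curve, whose order is $1$ modulo $5$. It is not a BN curve or a curve in $M_4$,
whose orders are never $3$ modulo $4$. If $p = 12z^2-6z+1$, then
$(12z-3)^2 = 12p - 3 \equiv 3 \pmod 5$, which is impossible, so it is not in
$M_3$. Finally,
$$4p - 3 = (10x^2+5x+3)^2 + (15x^2+10x) = (10x^2+5x+4)^2 - (5x^2+7)$$
lies strictly between two consecutive squares, so the preceding curve is not in
$M_6$. Thus the cycle contains no Freeman curve.

A curve in $M_3$ has field size $2$ modulo $3$. It cannot follow a BN curve,
whose order is $1$ modulo $3$, and by Lemma \ref{l:runs} it cannot follow an MNT
curve. Thus the cycle contains no curve in $M_3$.

Now suppose that the cycle contains a BN curve, with parameter $x$ and field
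size $p$. Again $x \neq 0$, and
\begin{align*}
p - 1 &= (6x^2+3x+1)^2 + (3x^2-1) = (6x^2+3x+2)^2 - (9x^2+6x+4), \\
4p - 3 &= (12x^2+6x+2)^2 + (12x^2-3) = (12x^2+6x+3)^2 - (12x^2+12x+8).
\end{align*}
Neither number is a square, so the preceding curve is not in $M_4$ or $M_6$. It
must be a BN curve, and by induction the whole cycle consists of BN curves. But
a BN curve over $\F_p$ has $p - 6x^2 < p$ points, so the primes would decrease
all the way around the cycle.
\qed
\end{proof}

The cycles formed from the known families are therefore exactly the cycles of
MNT curves with embedding degrees $4$ and $6$, which were classified in
\cite{ccw}.

\section{Cycles in Higher Dimension}
\label{s:higher}

Corte-Real Santos, Costello, and Naehrig \cite{ccn} proposed relaxing the notion
of a cycle by allowing abelian varieties of any dimension. If cofactors are
allowed as well, the essential requirement for a $2$-cycle is a pair of primes,
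each of small multiplicative order modulo the other. Costello and Korpal
\cite{ck} searched for such pairs. The only infinite family they identify is the
MNT family, and their data suggested that other pairs become increasingly rare.

The proof of Theorem \ref{t:charge} uses the Hasse bound, through the estimate
$X_i^2 = O(Q_1)$. Without this bound, another family appears. To find it we look
for a quartic $P(x)$ such that $\Phi_3(P(x))$ splits into two quartic factors,
with the factors chosen to be tenth roots of unity modulo $P(x)$.

\begin{theorem}
\label{t:new}
Let
\begin{eqnarray*}
P(x) & = & x^4 + 2x^3 + 4x^2 + 3x + 1, \\
Q(x) & = & x^4 + x^3 + 3x^2 + x + 1.
\end{eqnarray*}
Then $Q$ divides $\Phi_3(P)$ and $P$ divides $\Phi_{10}(Q)$ in $\Z[x]$. Suppose
that $x_0 \in \Z$ and that $p = P(x_0)$ and $p' = Q(x_0)$ are primes greater
than $5$. Then there is an abelian surface over $\F_p$ with a subgroup of order
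$p'$ and embedding degree $3$, and there is an abelian fourfold over $\F_{p'}$
with a subgroup of order $p$ and embedding degree $10$.
\end{theorem}

\begin{proof}
Let $y = x^2+x+2$. Then $P = y^2-y-1$, $Q = P - xy$, and
\begin{equation}
\label{eq:unit}
(y-1)P = y^2(y-2) + 1 = x(x+1)y^2 + 1.
\end{equation}
By (\ref{eq:unit}),
$$Q \cdot \bigl(P + (x+1)y\bigr) = P^2 + yP - x(x+1)y^2 = P^2 + P + 1.$$
Modulo $P$ we have $Q \equiv -xy$, so (\ref{eq:unit}) also gives
$Q^2 - yQ + 1 \equiv 0 \pmod P$. The second divisibility now follows from the
identity
$$\Phi_{10}(Q) = (Q^2 - yQ + 1)\bigl(Q^2 - (1-y)Q + 1\bigr) + PQ^2.$$
Hence $p$ has order $3$ modulo $p'$, and $p'$ has order $10$ modulo $p$.

Let $k \geq 3$, let $\zeta$ be a primitive $k$th root of unity, and let $\ell$
be a prime not dividing $k$. Since $\ell$ is unramified in $\Q(\zeta)$, the Weil
$\ell$-number $\sqrt{\ell\zeta}$ has degree $2\varphi(k)$. Its minimal
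polynomial is $h(T) = \ell^{\varphi(k)}\Phi_k(T^2/\ell)$. By Honda--Tate theory
\cite{tate}, the minimal polynomial of a non-real Weil number for a prime field
is the characteristic polynomial of Frobenius of an abelian variety over that
field. We thus obtain a variety of dimension $\varphi(k)$ over $\F_\ell$ with
$h(1) = \Phi_k(\ell)$ points. Taking $(\ell,k) = (p,3)$ and $(p',10)$ finishes
the proof.
\qed
\end{proof}

\begin{example}
The values $x_0 = 1$, $-2$, $3$, $4$, $-5$ give the prime pairs
$$(p,p') = (11,7),\ (11,19),\ (181,139),\ (461,373),\ (461,571).$$
\end{example}

Both $P$ and $Q$ are irreducible modulo $2$, and $P(0)Q(0) = 1$. Schinzel's
Hypothesis H \cite{schinzel} therefore implies that there are infinitely many
such prime pairs, just as it does for the MNT family. The family is a likely
explanation for the unusually large number of pairs with orders $(3,10)$ in
\cite[Table 1]{ck}. We do not propose it for applications, since the varieties
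are supersingular, the cofactors are large, and one embedding degree is only
$3$.

\section{Conclusion}
\label{s:conclusion}

The residue formula of Section \ref{s:framework} gives a necessary condition for
a list of families to produce infinitely many cycles, and it can be checked from
the embedding degrees and leading terms alone. In Section \ref{s:main} we used
it to show that, up to finitely many exceptions, no finite set of standard
families yields any cycle beyond the MNT cycles. In Section \ref{s:known} we
removed the exceptions for the families known today, and in Section
\ref{s:higher} we saw that new families of cycles do exist once the Hasse bound
is given up.

Our method does not settle the two shapes of family listed in Remark
\ref{r:shapes}, except where Corollary \ref{c:negative} applies. For those
shapes we have no positive lower bound on $c(F)$, so the charge might be zero or
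positive. By Theorem \ref{t:main}, any new infinite supply of cycles of
constructible curves from finitely many polynomial families must use one of
them. This leaves the following question.

\begin{problem}
Is there a family $(t,n,q)$ with $\varphi(k) \geq 4$ such that
\begin{enumerate}
\item $n$ and $q$ are irreducible and integer-valued, and $nq$ has no fixed
prime divisor,
\item the equation $Dv^2 = 4q(x) - t(x)^2$ has infinitely many integer solutions
for some positive integer $D$, and
\item $\lim_{x\to\infty} t(x)^2/q(x) \leq 4\mu(k)/\varphi(k) + 1$, although the
family is not standard?
\end{enumerate}
\end{problem}

Condition (3) says that the charge is at least $-1/4$, which is the most that
one curve in $M_6$ can offset.

\end{document}
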